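# Filtration and completeness for the continuous μ-calculus by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rooduijn and Venema proved that if a modal logic $L$ is canonical and its frames admit filtration, then its extension by continuous fixpoint operators is sound and complete for the $L$-frames. They also proved a Filtration Theorem for this language. Their proofs are two separate arguments about infinite games. We derive both theorems from one short induction on formulas. Beyond elementary properties of syntax and semantics, we use only the Knaster–Tarski theorem and the canonical model of basic modal logic.

## 1. Introduction

We prove the following two theorems. Definitions are in Section 2.

**Theorem A** ([RV, Theorem 4.14]). *Let $L$ be a canonical normal modal logic whose class of frames $\mathsf{Fr}(L)$ admits filtration. Then $\mu_c\text{-}L$ is sound and complete for $\mathsf{Fr}(L)$. In fact, every non-theorem is refuted on a finite $L$-frame.*

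**Theorem B** ([RV, Theorem 3.2]). *Every filtration of a Kripke model through a finite closed set $\Sigma$ of continuous μ-formulas preserves the truth and falsity of the formulas in $\Sigma$.*

### Previous work

The only proofs of these theorems that I know are those of Rooduijn and Venema [RV]; see also the thesis [R]. They rest on the adequacy of the evaluation game for the μ-calculus.

- Theorem B is proved by transferring a winning strategy along a sequence of shadow matches.
- Theorem A needs a separate Truth Lemma for finitary canonical models. It is proved by a double induction, with a strategy construction at each level (Lemmas 4.7–4.10).
- A further argument identifies a finitary canonical model with a filtration (Lemma 4.13).

Rooduijn and Venema leave the unification of their two proofs as future work.

Kikot, Shapirovsky and Zolin [KSZ] had earlier proved the analogue of Theorem A for transitive closure and PDL-like modalities. Walukiewicz's completeness theorem for the full μ-calculus [W], recently reconstructed by Tamura [T], does not yield Theorem A. It concerns the class of all frames, and its derivations need not stay in the continuous fragment.

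### What is new

The contribution is Lemma 1, a single structural induction that replaces all three arguments above. It applies equally to a Kripke model and to the canonical model, and so gives the unification asked for in [RV]. It needs no games, dependency order on variables, ordinal approximants or finitary canonical models.

The proof also allows the more liberal *definable* filtrations of [KSZ]. Section 5 uses it to obtain a completeness theorem that does not assume canonicity.

Several ingredients are borrowed. Applying the induction principle to a formula that names a subset of a finite model is the classical device from PDL [KP], also used in [KSZ, RV]. Replacing fixpoint formulas by variables occurs in [KSZ, RV], and passing to a generated submodel of the canonical model occurs in [KSZ]. The quasi-models of Section 3 are a weak form of the general-frame semantics of [AKM].

## 2. Definitions

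### Formulas

Fix a countably infinite set $P$ of variables. Formulas are given by

$$\varphi ::= p\mid\neg p\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu x.\varphi\mid\nu x.\varphi ,$$

subject to a restriction on the binders. Call $\varphi$ **continuous in $x$** if no free occurrence of $x$ in $\varphi$ is negated or lies in the scope of a $\Box$ or a $\nu$. Define *cocontinuous* in the same way with $\Diamond$ and $\mu$. We may form $\mu x.\varphi$ only if $\varphi$ is continuous in $x$, and $\nu x.\varphi$ only if $\varphi$ is cocontinuous in $x$. This is the grammar of [F] and [RV, Definition 2.1], stated in terms of occurrences.

We identify formulas that differ only in the names of bound variables. A formula without binders is *basic*.

The negation $\neg\varphi$ is obtained by interchanging $\vee$ with $\wedge$, $\Diamond$ with $\Box$, $\mu$ with $\nu$, and the free literals $p$ with $\neg p$. The symbols $\to,\bot,\top$ are the usual abbreviations.

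A *substitution* $\sigma$ maps variables to formulas and moves only finitely many variables. We write $\varphi\sigma$ for the result of applying it to the free variables of $\varphi$, simultaneously and without capture. The substitution $\sigma[x\mapsto\gamma]$ sends $x$ to $\gamma$ and otherwise agrees with $\sigma$. For $\eta\in\{\mu,\nu\}$, the *unfolding* of $\eta x.\varphi$ is $\varphi[\eta x.\varphi/x]$. Negation commutes with substitution and with unfolding.

### Closed sets

A set of formulas is **closed** if it is closed under negation, under unfolding, and under taking the arguments of $\vee,\wedge,\Diamond,\Box$.

The least closed set containing a formula $\xi$ is finite and contains the free variables of $\xi$. This is standard [K], and we recall the reason. Going down the syntax tree of $\xi$, assign to each occurrence of a subformula $\psi$ a formula $\psi^*$, by substituting $(\eta x.\delta)^*$ for each variable $x$ that is bound by an enclosing $\eta x.\delta$. Then $*$ commutes with $\vee,\wedge,\Diamond,\Box$, and $(\eta x.\delta)^*$ unfolds to $\delta^*$. So the set consists of the formulas $\psi^*$ and their negations.

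### Semantics

On a frame $(S,R)$, let $\Diamond A$ be the set of points with a successor in $A$, and let $\Box A$ be the set of points all of whose successors are in $A$. The meaning $[\![\varphi]\!]_V$ under a valuation $V$ is defined as usual. In particular, $[\![\mu x.\varphi]\!]_V$ and $[\![\nu x.\varphi]\!]_V$ are the least and greatest fixed points of the monotone map

$$f(U)=[\![\varphi]\!]_{V[x\mapsto U]}.$$

By the Knaster–Tarski theorem, the first is contained in every $U$ with $f(U)\subseteq U$. The second contains every *postfixed point*, that is, every $U$ with $U\subseteq f(U)$. The usual substitution property gives $[\![\varphi[\gamma/x]]\!]_V=f([\![\gamma]\!]_V)$.

### Logics

Let $L$ be a normal modal logic in the basic language. It is *canonical* if its canonical frame validates it. The logic $\mu_c\text{-}L$ is the least set of formulas that contains $L$ and the axioms

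$$\varphi[\mu x.\varphi/x]\to\mu x.\varphi,\qquad \nu x.\varphi\to\varphi[\nu x.\varphi/x],$$

and is closed under modus ponens, uniform substitution, the monotonicity rules for $\Diamond$ and $\Box$, and the rules

$$\frac{\varphi[\gamma/x]\to\gamma}{\mu x.\varphi\to\gamma},\qquad\frac{\gamma\to\varphi[\gamma/x]}{\gamma\to\nu x.\varphi}.$$

Since it contains $\Box\top$, it is also closed under necessitation.

### Filtrations

Suppose that formulas have been assigned truth sets $|\varphi|\subseteq S$ in a frame $(S,R)$, and let $\Sigma$ be finite and closed. Choose a finite set of formulas $\Phi\supseteq\Sigma$. Let $\pi:S\to W$ be the quotient map that identifies points agreeing on $\Phi$. A frame $(W,R')$ is a **filtration through $\Sigma$** if:

- **(F1)** $sRt$ implies $\pi s\,R'\,\pi t$;
- **(F2)** if $\pi s\,R'\,\pi t$, $\Box\varphi\in\Sigma$ and $s\in|\Box\varphi|$, then $t\in|\varphi|$.

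We write $\pi A$ for the image of a set $A$. A *filtered valuation* is a valuation $V'$ on $W$ with $V'(p)=\pi|p|$ for all variables $p\in\Sigma$.

Every $U\subseteq W$ has a **name**, meaning a formula $\gamma$ with $|\gamma|=\pi^{-1}U$. Indeed, truth sets will always respect the Boolean connectives, so each of the finitely many fibres of $\pi$ is defined by a conjunction of members of $\Phi$ and their negations.

The same definitions apply to the basic language. A class $\mathcal F$ of frames **admits filtration** if every model on a frame in $\mathcal F$ has, through every finite closed set of *basic* formulas, a filtration in $\mathcal F$.

*Comparison with [RV].* That paper requires $\Phi=\Sigma$ and does not require $\Sigma$ to be closed under negation. Its hypothesis in Theorem A therefore implies ours.

For Theorem B one needs closure under negation, or equivalently the dual of (F2) for diamonds. This is used tacitly in the first sentence of the proof in [RV]. Without it, filtration through $\{\Diamond p,p\}$ could add a loop to an isolated $p$-point and make $\Diamond p$ true.

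## 3. The induction

A **quasi-model** is a frame $(S,R)$ with a set $|\varphi|\subseteq S$ for each formula $\varphi$, such that:

- **(Q1)** $|\cdot|$ takes $\neg,\vee,\wedge,\Diamond,\Box$ to complement, $\cup,\cap,\Diamond,\Box$;
- **(Q2)** $|\nu x.\varphi|\subseteq|\varphi[\nu x.\varphi/x]|$;
- **(Q3)** if $|\varphi[\gamma/x]|\subseteq|\gamma|$, then $|\mu x.\varphi|\subseteq|\gamma|$.

Every Kripke model is a quasi-model, with $|\varphi|=[\![\varphi]\!]_V$.

Fix a quasi-model and a filtration $(W,R')$ of it through a finite closed set $\Sigma$. For a substitution $\tau$, let $[\![\varphi]\!]_\tau$ denote the ordinary meaning of $\varphi$ on $(W,R')$ under the valuation $p\mapsto\pi|\tau(p)|$.

The lemma uses two substitutions. On passing a binder $\mu x$, the first replaces $x$ by the fixpoint formula, which keeps us inside $\Sigma$. The second replaces $x$ by a name for the least fixed point computed in $W$, which lets us apply (Q3). Continuity ensures that the two agree whenever we reach a box.

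**Lemma 1.** *Suppose that $\varphi\sigma\in\Sigma$, and that $\varphi$ is continuous in every variable at which $\sigma$ and $\tau$ differ. Then*

$$\pi|\varphi\tau|\subseteq[\![\varphi]\!]_\tau .$$

*Proof.* We use induction on the length of $\varphi$, for all $\sigma$ and $\tau$ at once. Bound variables are chosen fresh for $\sigma$ and $\tau$.

**Case $\varphi=p$.** The two sides are equal by definition.

**Cases $\vee,\wedge,\Diamond$.** The hypotheses pass to the arguments of $\varphi$. Apply the induction hypothesis together with

$$\pi(A\cup B)=\pi A\cup\pi B,\qquad \pi(A\cap B)\subseteq\pi A\cap\pi B,\qquad \pi\Diamond A\subseteq\Diamond\pi A .$$

The last inclusion follows from (F1).

**Case $\varphi=\mu x.\psi$.** Let $\gamma$ be a name for $U=[\![\varphi]\!]_\tau$, and put

$$\sigma'=\sigma[x\mapsto\varphi\sigma],\qquad\tau'=\tau[x\mapsto\gamma].$$

The formula $\psi\sigma'$ is the unfolding of $\varphi\sigma$, so it lies in $\Sigma$. Also, $\psi$ is continuous in $x$ and in every variable in which $\varphi$ is continuous. The induction hypothesis therefore gives

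$$\pi|\psi\tau'|\subseteq[\![\psi]\!]_{\tau'}=U,$$

where the equality holds because $\pi|\gamma|=U$ and $U$ is a fixed point. Hence

$$|(\psi\tau)[\gamma/x]|=|\psi\tau'|\subseteq\pi^{-1}U=|\gamma|.$$

By (Q3), $|\varphi\tau|\subseteq|\gamma|$, and so $\pi|\varphi\tau|\subseteq U$.

In the three remaining cases $\varphi$ is continuous in none of its free variables. Thus $\sigma$ and $\tau$ agree on those variables, and $\varphi\tau=\varphi\sigma\in\Sigma$.

**Case $\varphi=\neg p$.** Since $\neg\tau(p)\in\Sigma$, the set $|\neg\tau(p)|$ is a union of fibres of $\pi$. Its image is therefore disjoint from $\pi|\tau(p)|=[\![p]\!]_\tau$.

**Case $\varphi=\Box\psi$.** By (F2), and then the induction hypothesis with both substitutions equal to $\tau$,

$$\pi|\Box(\psi\tau)|\subseteq\Box\,\pi|\psi\tau|\subseteq\Box[\![\psi]\!]_\tau=[\![\varphi]\!]_\tau .$$

**Case $\varphi=\nu x.\psi$.** Put $U=\pi|\varphi\tau|$ and $\tau'=\tau[x\mapsto\varphi\tau]$. The formula $\psi\tau'$ is the unfolding of $\varphi\tau$, so it lies in $\Sigma$. By (Q2), and then the induction hypothesis with both substitutions equal to $\tau'$,

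$$U\subseteq\pi|\psi\tau'|\subseteq[\![\psi]\!]_{\tau'} .$$

The valuation belonging to $\tau'$ is that of $\tau$ with $x$ sent to $U$. So $U$ is a postfixed point, and $U\subseteq[\![\varphi]\!]_\tau$. ∎

**Corollary 2.** *For every $\xi\in\Sigma$, every $s\in S$ and every filtered valuation $V'$,*

$$s\in|\xi|\iff\pi s\in[\![\xi]\!]_{V'}.$$

*Proof.* The valuation $V'$ agrees with $p\mapsto\pi|p|$ on the free variables of $\xi$, since these lie in $\Sigma$. Apply Lemma 1 to $\xi$ and to $\neg\xi$, with $\sigma$ and $\tau$ the identity. ∎

For a Kripke model, Corollary 2 is **Theorem B**.

## 4. Proof of Theorem A

We use three textbook facts about basic modal logic [BRV, Chapters 2–4]:

- Every consistent set extends to a maximal consistent set.
- In the canonical model, a formula is true at a maximal consistent set exactly when it belongs to that set.
- Generated submodels preserve truth at each point, and generated subframes preserve validity.

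**Soundness.** On an $L$-frame all axioms are valid and all rules preserve validity. For the fixpoint axioms and rules this is the Knaster–Tarski theorem.

**Completeness.** Put $\Lambda=\mu_c\text{-}L$, and let $\xi\notin\Lambda$.

*Step 1: read formulas as basic formulas.* Let $P^+$ consist of $P$ and all formulas of the form $\mu x.\varphi$. Treat the members of $P^+$ as variables, and treat each ν-formula as the negation of its dual μ-formula. Our formulas are then exactly the basic formulas over $P^+$.

Since $P^+$ is countably infinite, this is just the basic language with its variables renamed. Let $L^+$ be the renamed copy of $L$. It has the same frames as $L$ and satisfies the hypotheses of the theorem. Its members are substitution instances of members of $L$, so $L^+\subseteq\Lambda$.

*Step 2: the canonical quasi-model.* Restrict the canonical model of $L^+$ to the set $S$ of maximal consistent sets that contain $\Lambda$. Call the result $M$. Because $\Lambda$ is closed under necessitation, $S$ is closed under successors, so $M$ is a generated submodel. The truth set in $M$ of a formula $\varphi$, read as a basic formula, is therefore

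$$|\varphi|=\{\Gamma\in S:\varphi\in\Gamma\}.$$

In particular, (Q1) holds.

If $\varphi\notin\Lambda$, then $\Lambda\cup\{\neg\varphi\}$ is $L^+$-consistent, because $\Lambda$ contains $L^+$ and is closed under modus ponens. Hence $|\varphi|=S$ if and only if $\varphi\in\Lambda$. It follows that $|\xi|\ne S$, and that

$$|\varphi|\subseteq|\psi|\iff(\varphi\to\psi)\in\Lambda .$$

So (Q2) is the ν-axiom and (Q3) is the μ-rule. Thus $M$ is a quasi-model.

*Step 3: filter.* By canonicity, the frame of $M$ is a generated subframe of an $L$-frame, so it is an $L$-frame. Let $\Sigma$ be a finite closed set containing $\xi$. It is also closed as a set of basic formulas over $P^+$. By hypothesis, $M$ has a filtration $(W,R')\in\mathsf{Fr}(L)$ through $\Sigma$. Since $|\xi|\neq S$, Corollary 2 shows that $\xi$, with its ordinary fixpoint meaning, is refuted on this finite frame. ∎

## 5. Two by-products

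Nothing in this section is needed for Theorems A and B.

**Corollary 3.** *If a class $\mathcal F$ of frames admits filtration, then every formula satisfiable on a frame in $\mathcal F$ is satisfiable on a finite frame in $\mathcal F$.*

*Proof.* Turn a satisfying model into a basic model over $P^+$ by assigning to each μ-formula its meaning. The basic truth set of every formula is then its meaning. Take a filtration in $\mathcal F$ through a finite closed set containing the given formula, and apply Corollary 2. ∎

Say that *the models of $L$ admit filtration* if the following holds. Whenever $L$ is true throughout a model and $\Sigma$ is a finite closed set of basic formulas, there is a filtration through $\Sigma$ and a filtered valuation that again make $L$ true throughout. Under this hypothesis, [KSZ] prove completeness for the transitive closure modality without assuming canonicity. The same holds for all continuous fixpoints.

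**Corollary 4.** *If the models of a normal modal logic $L$ admit filtration, then $\mu_c\text{-}L$ is sound and complete for the finite $L$-frames.*

*Proof.* Soundness is as before. Let $\xi\notin\mu_c\text{-}L$. The construction of $M$ in Steps 1 and 2 needs neither hypothesis of Theorem A, and $L^+$ is true throughout $M$. The present hypothesis and Corollary 2 give a finite model $N$ of $L^+$ in which $\xi$, with its ordinary meaning, fails at some point.

Identify the points of $N$ that satisfy the same basic formulas over $P^+$. On a finite model this equivalence is a bisimulation, by the Hennessy–Milner theorem [BRV, Theorem 2.24]. Formulas of the μ-calculus are invariant under bisimulation, so the quotient still satisfies $L^+$ and refutes $\xi$. Every subset of the quotient is defined by a basic formula. As $L^+$ is closed under substitution, the frame of the quotient validates $L$. ∎
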